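# Sharp error rates and Gaussian fluctuations for scattering by a thin random coating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boucart, Fliss and Giovangigli replace a random layer of sound-soft particles of size $\varepsilon$ by an effective Robin condition. For mixing layers with uniformly bounded gaps, they prove a far-field error $O(\varepsilon^{3/2}|\log\varepsilon|^{1/2})$ in dimension $d=2$ and $O(\varepsilon^{3/2})$ in dimension $d=3$. We prove the optimal rate $\varepsilon^{(d+1)/2}$, and we remove the bounded-gap hypothesis when the wall is absorbing. We also justify a second-order boundary condition for the mean field and prove a central limit theorem for the fluctuations.

## 1. Setting and results

### 1.1 The model

Let $d\in\{2,3\}$ and $n=d-1$. Physical points are $(x,t)\in\mathbb H:=\mathbb R^n\times(0,\infty)$, and rescaled points are $(y,s)=(x,t)/\varepsilon$. We write $Q_r(z)\subset\mathbb R^n$ for the open cube of side $r$ and centre $z$, and set $Q_r=Q_r(0)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $D=-i\nabla_x$. All pairings are bilinear.

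A *configuration* is a union $P$ of closed unit balls in $\mathbb R^n\times[0,h]$, at distance at least $\delta>0$ from each other and from the wall $\{s=0\}$. Let $R(y)$ be $1$ plus the horizontal distance from $y$ to the nearest centre. Throughout, $P$ is random, stationary and ergodic under horizontal translations, and

**(M)** $\mathbb E R(0)^m<\infty$ for some $m>3n$.

This follows from the standing hypothesis (H1) of [BFG], which requires $m>2d$. Two further hypotheses will be discussed.

**(L∞)** $R$ is bounded by a deterministic constant.

A *$(z,\ell)$-modification* of $P$ is a configuration with the same centres outside $\overline{Q_\ell(z)}\times\mathbb R$.

**(Mix)** There is $\pi\ge0$, with $\int_1^\infty \ell^p\pi(\ell)\,d\ell<\infty$ for all $p$, such that the following holds for real $F(P)\in L^2(\Omega)$. If almost surely $|F(P')-F(P'')|\le\Theta_\ell(z)$ for all $(z,\ell)$-modifications $P',P''$ of $P$, then
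$$\operatorname{Var}F\le\int_1^\infty\!\!\int_{\mathbb R^n}\mathbb E[\Theta_\ell(z)^2]\,dz\,\pi(\ell)\,d\ell .$$

This is implied by hypothesis (Mix) of [BFG], a multiscale variance inequality in the sense of [DG].

Fix $k>0$, $b\in\mathbb C$, $0<L'<L$, and $f\in L^2$ with compact support in $\mathbb R^n\times(L',L)$. The field $u_\varepsilon$ is the outgoing solution of
$$-\Delta u_\varepsilon-k^2u_\varepsilon=f\ \text{ in }\mathbb H\setminus\varepsilon P,\qquad u_\varepsilon=0\ \text{ on }\varepsilon P,\qquad \partial_tu_\varepsilon=bu_\varepsilon\ \text{ at }t=0 .$$
Outgoing means $\partial_tu=\Lambda u$ at $t=L$, where $\Lambda=i\beta(D)$ and $\beta(\xi)=\sqrt{k^2-|\xi|^2}$ has nonnegative real and imaginary parts. We assume throughout:

**(W)** Either the wall is absorbing ($\operatorname{Im}b<0$), or (L∞) holds and $b$ is arbitrary.

The second alternative contains the setting of all the error estimates of [BFG], where $b=ik\gamma$. We use (W) only for stability (Lemma 7). Some restriction on $b$ is natural when gaps are unbounded: for $b=ik\gamma$ with $0<\gamma<1$, the bare wall carries an outgoing plane wave with no incident wave.

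Fix $H>h$. For small $\varepsilon\ge0$, define the outgoing extension
$$(\mathcal E_\varepsilon\phi)(\cdot,t)=e^{i(t-\varepsilon H)\beta(D)}\phi .$$
For $\lambda\in\mathbb C$, let $v^\lambda$ be the outgoing solution of $-\Delta v-k^2v=f$ in $\{t>\varepsilon H\}$ with $v=\lambda\partial_tv$ at $t=\varepsilon H$. Put $g=g_\varepsilon=\partial_tv^0(\cdot,\varepsilon H)$.

The corrector $W$ is the stationary solution of finite mean energy of
$$-\Delta W=\delta_{\{s=H\}}\ \text{ in }\mathbb H\setminus P,\qquad W=0\ \text{ on }P,\qquad\partial_sW=0\ \text{ at }s=0 .$$
It is called $W_1$ in [BFG], and we construct it in Section 2. Set
$$w=W(\cdot,H),\quad W_\varepsilon=W(\cdot/\varepsilon),\quad w_\varepsilon=w(\cdot/\varepsilon),\quad c_1=\mathbb Ew(0)>0,\quad c_2=\mathbb E[W(0,0)^2]>0 .$$
The effective field of [BFG] and our second-order field are, respectively,
$$v_\varepsilon=v^{\varepsilon c_1},\qquad v_\varepsilon^*=v^{\varepsilon c_1-\varepsilon^2bc_2}.$$
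Far-field errors are measured in $X=H^1(\mathbb R^n\times(L',L))$.

### 1.2 Previous results

To my knowledge, the best results for this model are those of [BFG, §6]. Under (L∞) they prove $\|u_\varepsilon-v_\varepsilon\|_{L^2(\Omega;X)}=o(\varepsilon)$. Under (L∞) and (Mix) they prove
$$\|u_\varepsilon-v_\varepsilon\|_{L^2(\Omega;X)}\le C\begin{cases}\varepsilon^{3/2}|\log\varepsilon|^{1/2},&d=2,\\ \varepsilon^{3/2},&d=3.\end{cases}$$
They obtain the same bounds for a two-scale expansion in $H^1$ up to the wall. Hypothesis (L∞) excludes the Matérn process used in their simulations.

There are related results for viscous flow over randomly rough no-slip walls. Basson and Gérard-Varet [BG] proved an $o(\varepsilon)$ wall law. Gérard-Varet [G] obtained $\varepsilon^{3/2}|\log\varepsilon|^{1/2}$ in two dimensions, with a central limit theorem for the boundary layer. Higaki, Lu and Zhuge [HLZ] obtained $\varepsilon^{3/2}$ in $L^2$ up to the wall in three-dimensional pipes. Effective models for rough layers on bounded scatterers are announced in [BFGL].

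### 1.3 New results

All statements are for sufficiently small $\varepsilon$. Define
$$\tilde u_\varepsilon=\varepsilon gW_\varepsilon\ \text{ for }t<\varepsilon H,\qquad \tilde u_\varepsilon=v^0+\mathcal E_\varepsilon(\varepsilon gw_\varepsilon)\ \text{ for }t>\varepsilon H .$$
Unlike the expansion in [BFG], this uses one corrector and solves the Helmholtz equation exactly above the layer.

**Theorem A (no mixing).** Under the standing assumptions:

1. $\|u_\varepsilon-\tilde u_\varepsilon\|_{L^2(\Omega;H^1(\mathbb R^n\times(0,L)))}\le C\varepsilon^{3/2}$.
2. $\|u_\varepsilon-v_\varepsilon\|_{L^2(\Omega;X)}=o(\varepsilon)$.
3. $\|\mathbb Eu_\varepsilon-v^*_\varepsilon\|_X=o(\varepsilon^2)$.

**Theorem B (sharp rate).** Assume also (Mix). Then
$$\|u_\varepsilon-v_\varepsilon\|_{L^2(\Omega;X)}\le C\varepsilon^{(d+1)/2},\qquad \|\mathbb Eu_\varepsilon-v_\varepsilon^*\|_X\le C\begin{cases}\varepsilon^3|\log\varepsilon|,&d=2,\\ \varepsilon^3,&d=3.\end{cases}$$

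**Theorem C (leading error terms).** Assume (Mix) and that $P$ has a finite range of dependence. Let $\dot B$ be real white noise on $\mathbb R^n$. There is $\sigma\ge0$, independent of $f,k,b$, with the following properties.

1. In law in $X$, and with convergence of the second moment of the norm,
$$\varepsilon^{-(d+1)/2}(u_\varepsilon-\mathbb Eu_\varepsilon)\longrightarrow\sigma\,\mathcal E_0(g_0\dot B).$$
2. If $d=2$, then in $X$,
$$\mathbb Eu_\varepsilon-v^*_\varepsilon=\varepsilon^3|\log\varepsilon|\Big(\frac{k^2\sigma^2}{2\pi}\,\mathcal E_0g_0+o(1)\Big).$$
3. The Matérn II hard-core process satisfies these hypotheses on $P$, and has $\sigma>0$.

**Optimality.** Suppose $g_0\ne0$. By Theorem C, for the Matérn process no deterministic approximation has mean-square error norm $o(\varepsilon^{(d+1)/2})$, and the logarithm in Theorem B cannot be removed. Moreover, Theorem A(3) and (6.1) below give
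$$\mathbb Eu_\varepsilon-v_\varepsilon=-\varepsilon^2bc_2\,\mathcal E_0g_0+o(\varepsilon^2).$$
So for $d=3$ and $b\neq0$, the rate $\varepsilon^2$ for $v_\varepsilon$ cannot be improved for any admissible process.

**Methods.** Bounding a variance by a sensitivity estimate follows Gloria and Otto [GO], as do [BFG] and [HLZ]. Here the maximum principle and the mass-transport principle replace regularity theory, which is what permits unbounded gaps. The reduction of the central limit theorem to local variables is in the spirit of [G]. For the wave problem we use Aubin–Nitsche duality and a weighted estimate obtained from a commutator, an idea used for rough surfaces in [CE].

Constants in $\lesssim$ are deterministic and independent of $\varepsilon$.

## 2. The corrector

Put $\rho=R^{-m/3}\le1$. By (M), $\mathbb E\rho^{-3}<\infty$.

**Lemma 1.** Let $0\le s\le H$.

(a) Let $\nu>0$, and let $Q$ be a cube of side $r\ge H$. If $v\in H^1(Q\times(0,r))$ vanishes on a unit ball in this box, then
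$$\int_Q|v(\cdot,s)|^2\le C_\nu r^{n+\nu}\int_{Q\times(0,r)}|\nabla v|^2 .$$

(b) If $v\in H^1_{loc}(\overline{\mathbb H})$ vanishes on $P$, then $\int\rho\,|v(\cdot,s)|^2\lesssim\int_{\mathbb H}|\nabla v|^2$.

*Proof.* (a) Let $\bar v$ be the mean over the box. The scaled trace and Poincaré inequalities give $\int_Q|v(\cdot,s)-\bar v|^2\lesssim r\|\nabla v\|_2^2$. Since $v$ vanishes on a unit ball, the Sobolev–Poincaré inequality gives
$$|\bar v|\lesssim\|v-\bar v\|_p\lesssim r^{\nu/2}\|\nabla v\|_2 ,$$
with $p=6$ if $d=3$ and $p$ large if $d=2$.

(b) For each $j\ge0$, tile $\mathbb R^n$ by cubes of side $2^j$. If one meets $\{2^j\le R<2^{j+1}\}$, the box of side $C2^j$ over its concentric dilate contains a particle. For fixed $j$ these boxes have bounded overlap, so (a) gives
$$\int_{\{2^j\le R<2^{j+1}\}}|v(\cdot,s)|^2\lesssim2^{j(n+\nu)}\|\nabla v\|_2^2 .$$
Take $\nu<m/3-n$, multiply by $2^{-jm/3}$, and sum. ∎

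An *obstacle* is a closed set $A\subset\mathbb R^n\times[0,h]$ containing infinitely many disjoint unit balls. Let $\mathcal H_A$ be the space of real $v\in H^1_{loc}(\overline{\mathbb H})$ with $\nabla v\in L^2$ and $v=0$ a.e. on $A$. It is a Hilbert space for $(u,v)=\int\nabla u\cdot\nabla v$.

Functions of bounded support are dense in $\mathcal H_A$. For $d=2$, truncate the values and use logarithmic cutoffs. For $d=3$, Sobolev's inequality gives $v-c\in L^6$ for a constant $c$. Since $|A|=\infty$ we have $c=0$, so ordinary cutoffs work.

For bounded measurable $B\subset\mathbb R^n$, define $W^A_B\in\mathcal H_A$ by
$$(W_B^A,v)=\int_Bv(\cdot,H)\qquad(v\in\mathcal H_A).$$
By elliptic regularity it is continuous on $\{s>h\}$, and on all of $\overline{\mathbb H}$ when $A$ is a configuration. Testing with negative parts shows that $W_B^A$ is nonnegative and increases with $B$. Put
$$W^A=\sup_BW^A_B,\qquad w^A=W^A(\cdot,H),\qquad W=W^P .$$
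This construction commutes with translations, so $W$ is stationary.

If $A\subset A'$, then $W_B^{A'}$ is the orthogonal projection of $W^A_B$ onto $\mathcal H_{A'}$. For a cutoff $\psi$, testing with $\psi^2W_B^A$ gives
$$\|\nabla(\psi W_B^A)\|_2^2=\int|\nabla\psi|^2(W^A_B)^2+\int_B(\psi^2W_B^A)(\cdot,H).\tag{2.1}$$

**Lemma 2.** Let $A\subset A'$ be obstacles, and let $E\subset\mathbb R^n\times[0,h]$ be closed.

(a) $W_B^{A'}\le W_B^A$.

(b) $W_B^{A'}-W_B^{A'\cup E}\le W_B^A-W_B^{A\cup E}$.

(c) With $E_r(y)=(\mathbb R^n\setminus Q_r(y))\times[0,h]$, we have $w^{A\cup E_r(y)}(y)\uparrow w^A(y)$ as $r\to\infty$.

*Proof.* (a) The difference $W^{A'}_B-W^A_B$ is orthogonal to $\mathcal H_{A'}$. Its positive part lies in $\mathcal H_{A'}$, and therefore vanishes.

(b) Call the left side $Z'$ and the right side $Z$. Both are orthogonal to $\mathcal H_{A'\cup E}$. By (a), $Z'-Z\le0$ on $A'$ and on $E$. Hence $(Z'-Z)_+\in\mathcal H_{A'\cup E}$, and it vanishes.

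(c) By density, $W_B^{A\cup E_r(y)}\to W_B^A$ in $\mathcal H_A$. The difference is harmonic in $\{s>h\}$, so the convergence holds at the point $(y,H)$. Now exchange the suprema over $r$ and $B$. ∎

We use the representation $|D|u(y)=C_n\,\mathrm{p.v.}\!\int\frac{u(y)-u(y')}{|y-y'|^{n+1}}\,dy'$.

**Proposition 3.** If $q\ge1$ and $\mathbb E\rho^{-q}<\infty$, then
$$\sup_{s\ge0}\mathbb E\,W(0,s)^q<\infty .\tag{2.2}$$
Moreover, $\mathbb E\int_{Q_1\times(0,H)}|\nabla W|^2<\infty$. Almost surely $w$ is smooth, $W>0$ on $\overline{\mathbb H}\setminus P$, and
$$\int_{0<s<H}\nabla W\cdot\nabla v=\int(1-|D|w)\,v(\cdot,H)\tag{2.3}$$
for every $v\in H^1$ of bounded support that vanishes on $P$.

*Proof.* Let $U=\min(W_B^P,j)$ and $I(s)=\int_BU(\cdot,s)^q$. Testing with $U^q$ gives
$$\tfrac{4q}{(q+1)^2}\|\nabla U^{(q+1)/2}\|_2^2=I(H).$$
For $s\le H$, Hölder's inequality and Lemma 1(b) then give
$$I(s)^{q+1}\le\Big(\int\rho\,U(\cdot,s)^{q+1}\Big)^q\int_B\rho^{-q}\lesssim I(H)^q\int_B\rho^{-q}.$$
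Use this first with $s=H$ and then with general $s$. Letting $j\to\infty$, we obtain $\int_BW_B^P(\cdot,s)^q\lesssim\int_B\rho^{-q}$.

Take $B=Q_{2r}$, which contains $Q_r(y)$ for every $y\in Q_r$. Monotonicity in $B$ and stationarity give
$$r^n\,\mathbb E\,W^P_{Q_r}(0,s)^q\lesssim(2r)^n\,\mathbb E\rho^{-q}.$$
Letting $r\to\infty$ proves (2.2) for $s\le H$.

In $\{s>H\}$ the function $W^P_B$ is nonnegative and harmonic. By the Herglotz representation it is the Poisson integral of its trace plus $c(s-H)$, and finite energy forces $c=0$. By monotone convergence, $W$ is the Poisson integral of $w$ there. Jensen's inequality gives (2.2) for $s>H$.

Since (2.2) holds with $q=3$, identity (2.1) gives the gradient bound and $W^P_{Q_r}\rightharpoonup W$ in $H^1_{loc}$. Hence
$$\int_{\mathbb H}\nabla W\cdot\nabla v=\int v(\cdot,H)\tag{2.4}$$
for $v\in\mathcal H_P$ of bounded support. Thus $W+(s-H)_+$ is harmonic in the connected set $\mathbb H\setminus P$, with a Neumann condition at the wall. This gives smoothness of $w$ and, by even reflection and the strong maximum principle, positivity. Finally, $\partial_sW(\cdot,H+)=-|D|w$ by the Poisson formula, which gives (2.3). ∎

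Let $\mu$ be the spectral measure of $w$:
$$\operatorname{Cov}(w(y),w(0))=\int e^{iy\cdot\eta}\,d\mu(\eta).$$
It is finite and symmetric, and $\mu(\{0\})=0$ by ergodicity.

*Identification with the corrector of [BFG].* The mean energy of $W$ above $s=H$ is $\int|\eta|\,d\mu$. This is finite because interior estimates give $\mathbb E|\nabla w|^2<\infty$. Let $V$ be a stationary test function of finite mean energy. Insert its truncation at $\pm j$, multiplied by cutoffs $\psi_1(y/r)\psi_2(s/T)$, in (2.4). Take expectations, divide by $r^n$, and let $r,T,j\to\infty$ in that order. The error from the vertical cutoff is $O(jT^{-1/2})$. We obtain the stationary variational problem of [BFG, §3], whose solution is unique. So our $c_1$ and $v_\varepsilon$ are theirs.

## 3. Fluctuations of the corrector

In this section we assume (Mix).

**Lemma 4.** $R(0)$ has moments of all orders. Hence (2.2) holds for every $q$.

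*Proof.* For $r\ge1$, let $n_r$ be the number of centres above $Q_r$, and put $F=r^{-n}(n_r-\mathbb En_r)$. A $(z,\ell)$-modification changes $F$ by at most $C(\ell/r)^n$, and only if $z\in\overline{Q_{r+\ell}}$. So (Mix) gives $\mathbb EF^2\lesssim r^{-n}$. For an integer $p\ge2$, applying it to $|F|^p$ gives
$$\mathbb E|F|^{2p}\le(\mathbb E|F|^p)^2+C_p\big(r^{-n}\,\mathbb E|F|^{2p-2}+r^{n-2np}\big).$$
Since $p\le2p-2$, induction yields $\mathbb E|F|^{2p}\le C_pr^{-np}$. As $\mathbb En_r=cr^n$ with $c>0$, it follows that $\mathbb P(n_r=0)\le C_pr^{-np}$. ∎

Define $w^{(r)}(y)=w^{P\cup E_r(y)}(y)$. This field is stationary, satisfies $0\le w^{(r)}\le w$, and at $y$ depends only on $P\cap(Q_r(y)\times\mathbb R)$.

**Proposition 5.** There are numbers $\alpha_r\to0$ such that, for real $\phi\in L^1\cap L^2(\mathbb R^n)$,
$$\operatorname{Var}\int\phi w\lesssim\|\phi\|_2^2,\qquad\operatorname{Var}\int\phi\,(w-w^{(r)})\le\alpha_r^2\|\phi\|_2^2 .$$
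In particular, $d\mu=(2\pi)^{-n}\Sigma(\eta)\,d\eta$ with $\Sigma\in L^\infty$.

*Proof.* By density we may take $\phi$ bounded with compact support. Fix $\ell\ge1$ and $z$. Let $P^-$ be $P$ without the particles centred above $\overline{Q_\ell(z)}$, and let
$$P^+=P\cup\big(\overline{Q_{\ell+2}(z)}\times[0,h]\big).$$
Every $(z,\ell)$-modification lies between $P^-$ and $P^+$. Put
$$\Gamma(y,z)=w^{P^-}(y)-w^{P^+}(y)\ge0,\qquad M(z)=\int\Gamma(y,z)\,dy .$$

*Step 1: $\mathbb EM(z)^2\lesssim\ell^C$.* Let $\mathcal D=Q_{\ell+4}(z)\times[0,H)$. Choose a cutoff $\psi$ that equals $1$ on $\overline{Q_{\ell+2}(z)}\times[0,h]$, is supported in $Q_{\ell+3}(z)\times[0,\frac{h+H}2]$, and has $|\nabla\psi|\lesssim1$. Let $R^-$ be the value of $R(z)$ for $P^-$. Lemma 1(a) with $\nu=n$ gives
$$\|v\|_{L^2(\mathcal D)}\lesssim\Pi\,\|\nabla v\|_2\quad(v\in\mathcal H_{P^-}),\qquad\Pi=(\ell+R^-)^n .$$
If $R^->T\ge C\ell$, then $R(z+\frac T2e_1)\ge T/4$. By Lemma 4, every moment of $\Pi$ is therefore bounded by a constant times a power of $\ell$.

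Write $U=W_B^P$, $U^\pm=W_B^{P^\pm}$ and $Z=U^--U$. Then $Z$ is orthogonal to $\mathcal H_P$, which contains $(1-\psi)Z$. Also $(U^-,\psi Z)=0$, because $\psi Z\in\mathcal H_{P^-}$ vanishes at $s=H$. Bounding $\nabla U$ on the support of $\psi$ by (2.1), we get
$$\|\nabla Z\|_2^2=(Z,\psi Z)=-(U,\psi Z)\lesssim\|W\|_{L^2(\mathcal D)}\,\Pi\,\|\nabla Z\|_2 .$$
Hence $\|U^-\|_{L^2(\mathcal D)}\lesssim\Pi^2\|W\|_{L^2(\mathcal D)}$.

Next, $U^+$ is the projection of $U^-$ onto $\mathcal H_{P^+}$, which contains $(1-\psi)U^-$. Using (2.1) again,
$$\int_B(U^--U^+)(\cdot,H)=\|\nabla(U^--U^+)\|_2^2\le\|\nabla(\psi U^-)\|_2^2\lesssim\Pi^4\|W\|^2_{L^2(\mathcal D)} .$$
Fatou's lemma gives $M(z)\lesssim\Pi^4\|W\|_{L^2(\mathcal D)}^2$. Step 1 now follows from Hölder's inequality and (2.2).

*Step 2: the first estimate.* By Lemma 2(a), we may apply (Mix) to $F=\int\phi w$ with $\Theta_\ell(z)=\int|\phi(y)|\,\Gamma(y,z)\,dy$. By Cauchy–Schwarz,
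$$\Theta_\ell(z)^2\le M(z)\int\phi(y)^2\,\Gamma(y,z)\,dy .$$
Stationarity gives the mass-transport identity
$$\int\mathbb E[M(z)\Gamma(y,z)]\,dz=\int\mathbb E[M(0)\Gamma(y-z,0)]\,dz=\mathbb EM(0)^2 .$$
Therefore
$$\operatorname{Var}F\le\|\phi\|_2^2\int_1^\infty\mathbb E[M(0)^2]\,\pi(\ell)\,d\ell\lesssim\|\phi\|_2^2 .$$
By Plancherel's theorem, this says that $\mu$ has a bounded density.

*Step 3: the second estimate.* Put $\bar w^A(y)=w^A(y)-w^{A\cup E_r(y)}(y)$. By Step 1, $w^{P^-}$ is finite almost everywhere. At such points, Lemma 2(b) shows that $\bar w^A$ decreases as $A$ increases from $P^-$ to $P^+$. So Step 2 applies to $w-w^{(r)}$, with $\Gamma$ replaced by $\Gamma_r=\bar w^{P^-}-\bar w^{P^+}$. By Lemma 2, $0\le\Gamma_r\le\Gamma$ and $\Gamma_r\to0$ almost everywhere. Dominated convergence gives
$$\alpha_r^2:=\int_1^\infty\mathbb E\Big[\Big(\int\Gamma_r(y,0)\,dy\Big)^2\Big]\pi(\ell)\,d\ell\to0 .\qquad∎$$

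**Corollary 6.** Suppose also that $P$ has a finite range of dependence. Then $\Sigma$ has a continuous version. With $\sigma^2=\Sigma(0)$ and real $\phi\in L^1\cap L^2$,
$$\varepsilon^{-n/2}\int\phi\,(w_\varepsilon-c_1)\longrightarrow\mathcal N(0,\sigma^2\|\phi\|_2^2)$$
in law, and the variances converge.

*Proof.* The field $w^{(r)}$ has finite variance and a finite range of dependence. Its spectral density $\Sigma_r$ is therefore continuous. By the classical central limit theorem for finitely dependent stationary fields, $w^{(r)}$, centred by its own mean, satisfies the stated limit with $\Sigma_r(0)$ in place of $\sigma^2$.

By Proposition 5, the normalized integrals of $w$ and $w^{(r)}$ differ by at most $\alpha_r\|\phi\|_2$ in $L^2(\Omega)$, uniformly in $\varepsilon$. Applying that proposition to test functions concentrated in frequency also gives $|\sqrt\Sigma-\sqrt{\Sigma_r}|\le\alpha_r$ almost everywhere. Let $r\to\infty$. ∎

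## 4. Energy estimates for the wave problem

We return to the standing assumptions.

### 4.1 Reduction to the layer

Let $\Phi$ be the outgoing fundamental solution of the Helmholtz equation. The method of images gives $g_\varepsilon=2(\partial_t\Phi*f)(\cdot,\varepsilon H)$. The function $\Phi'(r)/r$ and all its derivatives are $O(r^{-n/2-1})$ at infinity. Hence, for every $j$,
$$|\nabla^jg_\varepsilon(x)|+\varepsilon^{-1}|\nabla^j(g_\varepsilon-g_0)(x)|\le C_j\langle x\rangle^{-n/2-1}.\tag{4.1}$$

Write $\Lambda=\kappa(D)-|D|$, where $\kappa(\xi)=i\beta(\xi)+|\xi|=O(\langle\xi\rangle^{-1})$. The operator $\kappa(D)$ is convolution with $K=-2(\Phi-\Phi_0)'(r)/r$, where $\Phi_0$ is the Laplace fundamental solution and $r=|x|$. Explicitly,
$$K=\frac{ik}{2r}H^{(1)}_1(kr)-\frac1{\pi r^2}\quad(n=1),\qquad K=\frac{(1-ikr)e^{ikr}-1}{2\pi r^3}\quad(n=2).$$
Thus $K$ is locally integrable and is $O(r^{-n/2-1})$ at infinity.

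Let $S_\varepsilon=\mathbb R^n\times(0,\varepsilon H)$ and $\tau v=v(\cdot,\varepsilon H)$. Define
$$V_\varepsilon=\{v\in H^1(S_\varepsilon):v=0\text{ on }\varepsilon P\},\qquad\|v\|_\varepsilon^2=\|\nabla v\|^2_{L^2(S_\varepsilon)}+\|\tau v\|^2_{H^{1/2}} .$$
For $t,t'\in[0,\varepsilon H]$,
$$\|v(\cdot,t)-v(\cdot,t')\|_2^2\le\varepsilon H\|\nabla v\|_2^2,\qquad\text{and so}\qquad\|v\|_{L^2(S_\varepsilon)}^2\lesssim\varepsilon\|v\|_\varepsilon^2 .\tag{4.2}$$

Above the layer, $u_\varepsilon=v^0+\mathcal E_\varepsilon\tau u_\varepsilon$, so $\partial_tu_\varepsilon=g+\Lambda\tau u_\varepsilon$ at $t=\varepsilon H$. The scattering problem is therefore to find $u_\varepsilon\in V_\varepsilon$ with
$$a(u_\varepsilon,v)=\int g\,\tau v\qquad(v\in V_\varepsilon),$$
where $a$ is the symmetric bilinear form
$$a(u,v)=\int_{S_\varepsilon}(\nabla u\cdot\nabla v-k^2uv)+b\int_{t=0}uv-\langle\Lambda\tau u,\tau v\rangle .$$

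Extend $v\in V_\varepsilon$ harmonically above the layer and rescale Lemma 1(b). This gives
$$\int\rho_\varepsilon|v(\cdot,t)|^2\lesssim\varepsilon\|v\|_\varepsilon^2\qquad(0\le t\le\varepsilon H),\qquad\rho_\varepsilon=\rho(\cdot/\varepsilon).\tag{4.3}$$

**Lemma 7.** For small $\varepsilon$, $|a(v,\bar v)|\gtrsim\|v\|_\varepsilon^2$ on $V_\varepsilon$. In particular, the problem is well posed.

*Proof.* Under (L∞), $\rho$ is bounded below. Then (4.3) and the boundedness of $\kappa$ give $\operatorname{Re}a(v,\bar v)\ge(c-C\varepsilon)\|v\|^2_\varepsilon$.

If $\operatorname{Im}b<0$, choose $\alpha\in(0,\pi/2)$ with $\operatorname{Re}(e^{i\alpha}b)>0$. Since $\operatorname{Re}(-ie^{i\alpha}\beta)\ge c|\beta|$,
$$\operatorname{Re}\big(e^{i\alpha}a(v,\bar v)\big)\ge c\big(\|\nabla v\|_2^2+\|v(\cdot,0)\|_2^2+\||\beta(D)|^{1/2}\tau v\|_2^2\big)-k^2\|v\|^2_{L^2(S_\varepsilon)}.$$
Conclude with (4.2) and $1+|\beta(\xi)|\gtrsim\langle\xi\rangle$. ∎

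### 4.2 The residual

For $v\in V_\varepsilon$, define
$$N_v(x)^2=\int_0^{\varepsilon H}|\nabla v(x,t)|^2\,dt+\varepsilon^{-1}\rho_\varepsilon(x)|\tau v(x)|^2 .$$
By (4.3) and integration along vertical segments,
$$\|N_v\|_2\lesssim\|v\|_\varepsilon,\qquad|v(x,t)|\lesssim\varepsilon^{1/2}\rho_\varepsilon(x)^{-1/2}N_v(x).\tag{4.4}$$

Let $\phi=g$ or $\phi\in C_c^\infty(\mathbb R^n)$. By Proposition 3, $\phi W_\varepsilon\in V_\varepsilon$ almost surely. Put $T\phi=\Lambda(\phi w_\varepsilon)+\phi|D|w_\varepsilon$, that is,
$$T\phi(x)=K*(\phi w_\varepsilon)(x)-C_n\,\mathrm{p.v.}\!\int\frac{\phi(x)-\phi(x')}{|x-x'|^{n+1}}\,w_\varepsilon(x')\,dx' .\tag{4.5}$$

**Lemma 8.** For $v\in V_\varepsilon$,
$$a(\varepsilon\phi W_\varepsilon,v)=\int\phi\,\tau v+\varepsilon r_\phi(v),\tag{4.6}$$
where
$$r_\phi(v)=\int_{S_\varepsilon}W_\varepsilon\big(2\nabla\phi\cdot\nabla_xv+(\Delta\phi-k^2\phi)v\big)+b\int_{t=0}\phi W_\varepsilon v-\int T\phi\;\tau v .$$
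There is a random function $F_\phi\ge0$ with
$$|r_\phi(v)|\lesssim\varepsilon^{1/2}\int F_\phi N_v .\tag{4.7}$$
If $p\ge2$ and $\mathbb E\rho^{-3p/2}<\infty$, which always holds for $p=2$, then for $\chi\in C_c^\infty$,
$$\big\|\langle x\rangle^{1/2}F_g\big\|_{L^p(\Omega;L^2)}\lesssim1,\qquad\big\|\langle x\rangle^{-1/4}F_\chi\big\|_{L^p(\Omega;L^2)}\lesssim\|\chi\|_{H^4}.\tag{4.8}$$

*Proof.* Let $W^*(y)=W(y,0)+\big(\int_0^HW(y,s)^2ds\big)^{1/2}$. By (4.4), estimate (4.7) holds with
$$F_\phi=\rho_\varepsilon^{-1/2}\Big(W^*(\cdot/\varepsilon)\sum_{j\le2}|\nabla^j\phi|+|T\phi|\Big).$$
Put $q=3p/2$ and
$$\phi^\sharp(x)=\sup_{|x'-x|\le1}\sum_{j\le2}|\nabla^j\phi(x')|+\int\langle x-x'\rangle^{-n/2-1}|\phi(x')|\,dx' .$$

We claim that $\|T\phi(x)\|_{L^q(\Omega)}\lesssim\phi^\sharp(x)$. In the region $|x-x'|<1$ of (4.5), write
$$\phi(x)-\phi(x')=\nabla\phi(x)\cdot(x-x')+O\big(\phi^\sharp(x)|x-x'|^2\big).$$
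The linear term contributes a constant times $\nabla\phi(x)\cdot\mathcal Rw_\varepsilon(x)$, where $\mathcal R$ is the Riesz transform truncated to distances below $1$. This operator is bounded on $L^q(\mathbb R^n)$, so stationarity gives
$$\mathbb E|\mathcal Rw_\varepsilon(x)|^q=\mathbb E\int_{Q_1}|\mathcal Rw_\varepsilon|^q\lesssim\mathbb E\int_{Q_3}w_\varepsilon^q\lesssim1 .$$
All other terms of (4.5) converge absolutely, and are bounded by Minkowski's inequality and (2.2). This proves the claim.

Since $1/p=1/q+1/(2q)$, Hölder's inequality gives $\|F_\phi(x)\|_{L^p(\Omega)}\lesssim\phi^\sharp(x)$. By (4.1), $g^\sharp\lesssim\langle x\rangle^{-n/2-1}\log(2+|x|)$, so $\|\langle x\rangle^{1/2}g^\sharp\|_2\lesssim1$. The local part of $\chi^\sharp$ has $L^2$ norm $\lesssim\|\chi\|_{H^4}$, by Sobolev embedding. The convolution part has $L^{5/2}$ norm $\lesssim\|\chi\|_2$, by Young's inequality, and $\langle x\rangle^{-1/4}\in L^{10}$. Minkowski's inequality now gives (4.8). In both cases $\phi^\sharp\in L^2$, so $r_\phi$ is almost surely continuous on $V_\varepsilon$.

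It therefore suffices to prove (4.6) for $v$ of bounded support. The product rule and one horizontal integration by parts give
$$\int_{S_\varepsilon}\nabla(\phi W_\varepsilon)\cdot\nabla v=\int_{S_\varepsilon}\nabla W_\varepsilon\cdot\nabla(\phi v)+\int_{S_\varepsilon}W_\varepsilon(2\nabla\phi\cdot\nabla_xv+v\Delta\phi).$$
By (2.3), the first term on the right equals $\int(\varepsilon^{-1}-|D|w_\varepsilon)\phi\,\tau v$. Substituting in the definition of $a$ gives (4.6). ∎

Set
$$e=u_\varepsilon-\varepsilon gW_\varepsilon\in V_\varepsilon,\qquad\mathcal Y=\|\langle x\rangle^{1/2}F_g\|_2 .$$
By (4.6),
$$a(e,v)=-\varepsilon r_g(v)\qquad(v\in V_\varepsilon).\tag{4.9}$$

**Proposition 9.** Almost surely, $\|e\|_\varepsilon+\|\langle x\rangle^{1/4}N_e\|_2\lesssim\varepsilon^{3/2}\mathcal Y$.

*Proof.* The first bound follows from Lemma 7, (4.4), (4.7) and (4.9).

For $|\theta|\le1$, let $m_\theta(x)=\exp(i\theta\cdot x)-1$. Since $\sup_\xi|\beta(\xi+\theta)-\beta(\xi)|\lesssim|\theta|^{1/2}$, the commutator $[\Lambda,m_\theta]$ has norm $\lesssim|\theta|^{1/2}$ on $L^2$. Hence
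$$a(m_\theta e,v)-a(e,m_\theta v)=\int_{S_\varepsilon}\nabla m_\theta\cdot(e\nabla_xv-v\nabla_xe)-\langle[\Lambda,m_\theta]\tau e,\tau v\rangle$$
is bounded by $C|\theta|^{1/2}\|e\|_\varepsilon\|v\|_\varepsilon$. We also have
$$|m_\theta|\lesssim|\theta|^{1/2}|x|^{1/2},\qquad\big\|N_{m_\theta v}-|m_\theta|N_v\big\|_2\lesssim|\theta|\,\|v\|_\varepsilon .$$
So (4.7) and (4.9) give $|a(e,m_\theta v)|\lesssim|\theta|^{1/2}\varepsilon^{3/2}\mathcal Y\|v\|_\varepsilon$. By Lemma 7, $\|m_\theta e\|_\varepsilon\lesssim|\theta|^{1/2}\varepsilon^{3/2}\mathcal Y$, and consequently
$$\int|m_\theta|^2N_e^2\lesssim|\theta|\,\varepsilon^3\mathcal Y^2 .$$
Integrate this against $|\theta|^{-n-1/2}d\theta$ over $|\theta|\le1$. The right side is integrable. On the left, $\int_{|\theta|\le1}|m_\theta(x)|^2|\theta|^{-n-1/2}d\theta\gtrsim|x|^{1/2}$ for $|x|\ge1$, by scaling. ∎

## 5. The trace of the error

Fix $\chi\in C_c^\infty(\mathbb R^n)$ and define the deterministic kernel
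$$J_\varepsilon(x,x')=\chi(x)K(x-x')g(x')-\frac{C_n}2\,\frac{(\chi(x)-\chi(x'))(g(x)-g(x'))}{|x-x'|^{n+1}} .$$
By (4.1), $J_\varepsilon\in L^1(\mathbb R^{2n})$ and $J_\varepsilon\to J_0$ in $L^1$.

**Proposition 10.** Up to a remainder of $L^1(\Omega)$ norm $\lesssim\varepsilon\|\chi\|_{H^4}$,
$$\varepsilon^{-2}\int\chi\,\tau e=\iint J_\varepsilon(x,x')\,w_\varepsilon(x)w_\varepsilon(x')\,dx\,dx'-b\int\chi g\,W_\varepsilon(\cdot,0)^2 .\tag{5.1}$$

*Proof.* Compute $a(\varepsilon\chi W_\varepsilon,e)$ once by (4.6) and once by (4.9). By symmetry of $a$,
$$\int\chi\,\tau e=-\varepsilon^2r_g(\chi W_\varepsilon)-\varepsilon r_\chi(e).$$
By (4.7) and Proposition 9,
$$|\varepsilon r_\chi(e)|\lesssim\varepsilon^3\,\mathcal Y\,\|\langle x\rangle^{-1/4}F_\chi\|_2 .$$
By (4.8) with $p=2$, this has expectation $\lesssim\varepsilon^3\|\chi\|_{H^4}$.

In the volume term of $r_g(\chi W_\varepsilon)$, write $2W_\varepsilon\nabla_xW_\varepsilon=\nabla_x(W_\varepsilon^2)$ and integrate by parts. The term becomes
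$$\int_{S_\varepsilon}W_\varepsilon^2\,(\nabla g\cdot\nabla\chi-k^2g\chi),$$
whose $L^1(\Omega)$ norm is $\lesssim\varepsilon\|\chi\|_{H^1}$. The wall term gives the last term of (5.1). Finally, symmetrizing the singular integral in (4.5) shows that $\int\chi w_\varepsilon\,Tg$ is the double integral in (5.1). ∎

For $\zeta\in\mathbb R^n$, define
$$\Psi_\zeta(\xi)=\frac{\kappa(\xi+\zeta)+\kappa(\xi-\zeta)}2-\Big(\frac{|\xi+\zeta|+|\xi-\zeta|}2-|\zeta|\Big).$$
The bracket lies between $0$ and $\sqrt{|\xi|^2+|\zeta|^2}-|\zeta|$, and $|\kappa(\xi\pm\zeta)|\lesssim\langle\xi\rangle/\langle\zeta\rangle$. Hence
$$|\Psi_\zeta(\xi)|\lesssim\langle\xi\rangle^2/\langle\zeta\rangle .\tag{5.2}$$

**Corollary 11.** In $H^{-4}(\mathbb R^n)$,
$$\mathbb E\,\tau e=\varepsilon^2\Big(c_1^2\Lambda g-bc_2g+\int\Psi_{\eta/\varepsilon}(D)g\;d\mu(\eta)\Big)+O(\varepsilon^3).$$

*Proof.* We have
$$\mathbb E[w_\varepsilon(x)w_\varepsilon(x')]=c_1^2+\int\cos\frac{\eta\cdot(x-x')}\varepsilon\,d\mu(\eta).$$
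Convolution with $K(z)\cos(\zeta\cdot z)$ has symbol $\frac12(\kappa(\xi+\zeta)+\kappa(\xi-\zeta))$. From $|\xi|=C_n\int(1-\cos\xi\cdot z)|z|^{-n-1}dz$ we obtain
$$C_n\int\frac{(1-\cos\xi\cdot z)\cos\zeta\cdot z}{|z|^{n+1}}\,dz=\frac{|\xi+\zeta|+|\xi-\zeta|}2-|\zeta| .$$
Therefore $\iint J_\varepsilon\cos(\zeta\cdot(x-x'))=\int\chi\,\Psi_\zeta(D)g$. Note that $\Psi_0(D)=\Lambda$. Take expectations in (5.1), and then the supremum over $\|\chi\|_{H^4}\le1$. ∎

**Proposition 12.** Under (Mix),
$$\|\tau e\|_{L^2(\Omega;H^{-4})}\lesssim\varepsilon^2,\qquad\|\tau e-\mathbb E\tau e\|_{L^2(\Omega;H^{-4})}=o(\varepsilon^2).$$

*Proof.* With sums over $j\in\mathbb Z^n$, define
$$|\phi|_*^2=\sum\langle j\rangle^{1/4}\|\phi\|^2_{L^1(Q_1(j))},\qquad|\chi|_\circ^2=\sum\langle j\rangle^{-1/4}\|\chi\|^2_{L^\infty(Q_1(j))} .$$
Then $|\int\phi\chi|\le|\phi|_*|\chi|_\circ$ and $|\chi|_\circ\lesssim\|\chi\|_{H^4}$.

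Let $I_j=\int_{Q_1(j)}\rho_\varepsilon^{-1}$ and $\mathcal X=\sup_j\langle j\rangle^{-1/4}I_j$. By Jensen's inequality and Lemma 4,
$$\mathbb E\mathcal X^{10}\le\sum\langle j\rangle^{-5/2}\,\mathbb E\rho^{-10}<\infty,$$
uniformly in $\varepsilon$. Cauchy–Schwarz gives $\|\tau e\|^2_{L^1(Q_1(j))}\le\varepsilon I_j\int_{Q_1(j)}N_e^2$. By Proposition 9,
$$|\tau e|_*^2\lesssim\varepsilon^4\,\mathcal X\mathcal Y^2 .$$
All moments of $\mathcal Y$ are bounded, by (4.8) and Lemma 4. Thus $\varepsilon^{-2}|\tau e|_*$ is bounded in $L^4(\Omega)$, which proves the first claim.

Put $Z_\varepsilon=\varepsilon^{-2}(\tau e-\mathbb E\tau e)$. For every $J\in L^1(\mathbb R^{2n})$,
$$\iint J(x,x')\,w_\varepsilon(x)w_\varepsilon(x')\to c_1^2\iint J\quad\text{in }L^1(\Omega).$$
For indicators of products of cubes, this is the mean ergodic theorem. It extends by density, since the left side has $L^1(\Omega)$ norm at most $\|J\|_1\mathbb Ew(0)^2$. Similarly, $\int\chi gW_\varepsilon(\cdot,0)^2\to c_2\int\chi g_0$ in $L^1(\Omega)$. By (5.1), for each $\chi\in C_c^\infty$ we get $\int\chi Z_\varepsilon\to0$ in $L^1(\Omega)$. The $L^4$ bound upgrades this to $L^2(\Omega)$.

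By Rellich's theorem and the decay of the weight, the unit ball of $H^4$ is totally bounded for $|\cdot|_\circ$. For $\nu>0$, choose a finite $\nu$-net $\chi_1,\dots,\chi_N\in C_c^\infty$. Then
$$\|Z_\varepsilon\|_{H^{-4}}\le\nu|Z_\varepsilon|_*+\sum_i\Big|\int\chi_iZ_\varepsilon\Big| .$$
Take $L^2(\Omega)$ norms, let $\varepsilon\to0$, and then let $\nu\to0$. ∎

## 6. Proofs of the theorems

High frequencies decay exponentially under $\mathcal E_\varepsilon$. Hence $\mathcal E_\varepsilon:H^{-4}\to X$ is uniformly bounded for $\varepsilon H\le L'/2$, and converges to $\mathcal E_0$ in operator norm. Each of $u_\varepsilon,v_\varepsilon,v^*_\varepsilon$ equals $v^0$ plus the outgoing extension of its trace. For far-field statements it therefore suffices to estimate traces in $H^{-4}$.

For $\lambda=\varepsilon c_1+O(\varepsilon^2)$ we have $|1-i\lambda\beta|\ge\frac12$, because $|1-i\varepsilon c_1\beta|\ge\max(1,\varepsilon c_1|\beta|)$. So $v^\lambda$ is well defined, and in $L^2$,
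$$\tau v^\lambda=\lambda(1-\lambda\Lambda)^{-1}g=\lambda g+\lambda^2\Lambda g+O(\varepsilon^3).\tag{6.1}$$
Recall that $\tau u_\varepsilon=\varepsilon gw_\varepsilon+\tau e$. Then (6.1) and Corollary 11 give, in $H^{-4}$ and with deterministic remainders,
$$\tau(u_\varepsilon-v_\varepsilon)=\varepsilon g(w_\varepsilon-c_1)+\tau e+O(\varepsilon^2),\tag{6.2}$$
$$\tau(\mathbb Eu_\varepsilon-v_\varepsilon^*)=\varepsilon^2\int\Psi_{\eta/\varepsilon}(D)g\;d\mu(\eta)+O(\varepsilon^3).\tag{6.3}$$
By (5.2),
$$\|\mathbb Eu_\varepsilon-v_\varepsilon^*\|_X\lesssim\varepsilon^2\omega(\varepsilon)+\varepsilon^3,\qquad\omega(\varepsilon)=\int\frac{d\mu(\eta)}{\langle\eta/\varepsilon\rangle}.\tag{6.4}$$
Finally, for deterministic $\phi\in L^2$, Plancherel's theorem gives
$$\mathbb E\|\phi\,(w_\varepsilon-c_1)\|^2_{H^{-4}}=\iint|\hat\phi(\xi)|^2\,\langle\xi+\eta/\varepsilon\rangle^{-8}\,d\mu(\eta)\,d\xi .\tag{6.5}$$

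### Proof of Theorem A

The difference $u_\varepsilon-\tilde u_\varepsilon$ equals $e$ in $S_\varepsilon$ and $\mathcal E_\varepsilon\tau e$ above it. The map $\mathcal E_\varepsilon$ is uniformly bounded from $H^{1/2}$ to $H^1(\mathbb R^n\times(\varepsilon H,L))$. So (1) follows from Proposition 9 and (4.8).

Since $\mu(\{0\})=0$, dominated convergence shows that $\omega(\varepsilon)\to0$, and that (6.5) tends to $0$ for $\phi=g_0$. Also $\|g-g_0\|_2\lesssim\varepsilon$. Now (2) follows from (6.2) and Proposition 9, and (3) follows from (6.4). ∎

### Proof of Theorem B

By Proposition 5, $\mu$ has a bounded density. Then (6.5) gives
$$\|\phi\,(w_\varepsilon-c_1)\|_{L^2(\Omega;H^{-4})}\lesssim\varepsilon^{n/2}\|\phi\|_2 .\tag{6.6}$$
Together with (6.2) and Proposition 12, this yields
$$\|u_\varepsilon-v_\varepsilon\|_{L^2(\Omega;X)}\lesssim\varepsilon^{1+n/2}+\varepsilon^2\lesssim\varepsilon^{(d+1)/2}.$$
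Since $\mu$ is finite with bounded density, $\omega(\varepsilon)\lesssim\varepsilon|\log\varepsilon|$ for $n=1$ and $\omega(\varepsilon)\lesssim\varepsilon$ for $n=2$. Apply (6.4). ∎

### Proof of Theorem C

**(1)** Put $\Xi_\varepsilon=\varepsilon^{-n/2}g_0(w_\varepsilon-c_1)$. By Proposition 12, and (6.6) applied to $g-g_0$,
$$\varepsilon^{-(d+1)/2}\,\tau(u_\varepsilon-\mathbb Eu_\varepsilon)-\Xi_\varepsilon\to0\quad\text{in }L^2(\Omega;H^{-4}).$$
For $\chi\in H^4$, apply Corollary 6 to $\phi=\operatorname{Re}(g_0\chi)$. By the Cramér–Wold device, all finite-dimensional marginals of $\Xi_\varepsilon$ converge to those of $\sigma g_0\dot B$, with their second moments.

Let $(\chi_i)$ be an orthonormal basis of $H^4$. Proposition 5 gives $\mathbb E|\int\Xi_\varepsilon\chi_i|^2\lesssim\|g_0\chi_i\|_2^2$, and
$$\sum_i\|g_0\chi_i\|_2^2=(2\pi)^{-n}\|g_0\|_2^2\int\langle\xi\rangle^{-8}d\xi<\infty .$$
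So the coordinate tails are small in mean square, uniformly in $\varepsilon$. This proves convergence in law in $H^{-4}$, and uniform integrability of the squared norms. Apply $\mathcal E_\varepsilon$.

**(2)** Let $n=1$. For $|\zeta|\ge2(|\xi|+k+1)$, the bracket in the definition of $\Psi_\zeta$ vanishes, and
$$\kappa(\xi\pm\zeta)=\frac{k^2}{|\xi\pm\zeta|+\sqrt{|\xi\pm\zeta|^2-k^2}}=\frac{k^2}{2\langle\zeta\rangle}+O\Big(\frac{\langle\xi\rangle}{\langle\zeta\rangle^2}\Big).$$
Using (5.2) for the remaining $\zeta$, we obtain for all $\xi,\zeta$
$$\Psi_\zeta(\xi)=\frac{k^2}{2\langle\zeta\rangle}+O\big(\langle\xi\rangle^3\langle\zeta\rangle^{-2}\big).$$
Since $\int\langle\eta/\varepsilon\rangle^{-2}d\mu\lesssim\varepsilon$, the right side of (6.3) is $\frac12k^2\varepsilon^2\omega(\varepsilon)g+O(\varepsilon^3)$. Finally, $\Sigma$ is integrable and continuous, so
$$\omega(\varepsilon)=\frac\varepsilon{2\pi}\int\frac{\Sigma(\eta)\,d\eta}{\sqrt{\varepsilon^2+\eta^2}}=\Big(\frac{\sigma^2}\pi+o(1)\Big)\varepsilon|\log\varepsilon| .$$

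**(3)** The Matérn II process is defined as follows, for $h>2+\delta$. Take a homogeneous Poisson process in $\mathbb R^n\times(1+\delta,h-1)$ with independent uniform marks. Keep a point as a centre if no point with a smaller mark lies within distance $2+\delta$. The result is stationary and has a finite range of dependence, so it is ergodic.

Let $\ell_0=6+2\delta$. Adding one Poisson point above $y$ produces a $(z,\ell)$-modification for every $z\in Q_1(y)$ and $\ell\ge\ell_0$. The Poisson Poincaré inequality [LP, Ch. 18] bounds the variance of a square-integrable $F$ by the integral, against the intensity measure, of the mean square change of $F$ when one point is added. Hence
$$\operatorname{Var}F\lesssim\int\mathbb E[\Theta_\ell(z)^2]\,dz\qquad(\ell\ge\ell_0).$$
Averaging over $\ell\in[\ell_0,\ell_0+1]$ gives (Mix). The proof of Lemma 4 uses only (Mix) and positive intensity, so (M) holds as well.

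It remains to show that $\sigma>0$. Tile $\mathbb R^n$ by cubes $T_j$ of side $\ell_0$, and let $\mathcal F_j$ be the $\sigma$-field of the marked Poisson points above $T_j$. These $\sigma$-fields are independent. For $F=\int_{Q_r}w$, orthogonality gives
$$\operatorname{Var}F\ge\sum_{T_j\subset Q_r}\operatorname{Var}\mathbb E[F\mid\mathcal F_j].$$

Consider two events in $\mathcal F_j$, both of positive probability. On $E_0$ there is no point above $T_j$. On $E_1$ there is exactly one, and it lies above the central unit cube of $T_j$. That point is kept and affects no other point. So the two conditional laws can be coupled as configurations $P_0\subset P_1$ that differ by exactly one ball.

The function $W^{P_0}-W^{P_1}$ is nonnegative by Lemma 2(a), and harmonic in the connected set $\mathbb H\setminus P_1$. By Proposition 3 it is positive near the added ball. Hence it is positive on $\{s=H\}$, and
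$$\mathbb E[F\mid E_0]-\mathbb E[F\mid E_1]\ge\mathbb E\int_{T_j}(w^{P_0}-w^{P_1})=:c>0,$$
with $c$ independent of $j$ and $r$. Each summand above is therefore at least $\frac12c^2\min(\mathbb P(E_0),\mathbb P(E_1))$. Thus $\operatorname{Var}F\gtrsim r^n$ for large $r$. By Corollary 6, $r^{-n}\operatorname{Var}F\to\sigma^2$, so $\sigma>0$. ∎

## References

[BFG] A. Boucart, S. Fliss, L. Giovangigli, *Scattering from a thin random coating of nanoparticles: the Dirichlet case*, arXiv:2512.08487.

[BFGL] P. Boulogne, S. Fliss, L. Giovangigli, J. Labat, *Diffraction by a rough thin layer on an arbitrary shaped object: the periodic and random cases*, in Waves 2026 Book of Abstracts, arXiv:2607.19425.

[BG] A. Basson, D. Gérard-Varet, *Wall laws for fluid flows at a boundary with random roughness*, Comm. Pure Appl. Math. 61 (2008); arXiv:math/0606768.

[CE] S. N. Chandler-Wilde, J. Elschner, *Variational approach in weighted Sobolev spaces to scattering by unbounded rough surfaces*, SIAM J. Math. Anal. 42 (2010).

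[DG] M. Duerinckx, A. Gloria, *Multiscale functional inequalities in probability: constructive approach*, Ann. H. Lebesgue 3 (2020).

[G] D. Gérard-Varet, *The Navier wall law at a boundary with random roughness*, Comm. Math. Phys. 286 (2009); arXiv:0711.3610.

[GO] A. Gloria, F. Otto, *An optimal variance estimate in stochastic homogenization of discrete elliptic equations*, Ann. Probab. 39 (2011).

[HLZ] M. Higaki, Y. Lu, J. Zhuge, *Wall laws for viscous flows in 3D randomly rough pipes: optimal convergence rates and stochastic integrability*, arXiv:2411.11653.

[LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
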